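# A sharp Boardman inequality for $(\mathbb Z_2)^k$-actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü stated that a $(\mathbb Z_2)^k$-action on $M$ bounds equivariantly if its fixed set $F$ has the linear independence property, $w(F)=1$, and $\dim M>2^k\dim F$. We show that this is false for every $k\ge2$, and that the optimal constant is $2^{k+1}-2$. For $k\geq 2$ the optimal bound holds without the hypothesis $w(F)=1$, and needs linear independence in only one dimension. It follows from an inequality $\dim M\le(2^{k+1}-2)d+(2^k-2)\mu$ valid for every nonbounding action. Here $d\le\dim F$, and $\mu$ is a multiplicity that vanishes under linear independence. This inequality is sharp for all $k\geq2$, $d$ and $\mu$.

## 1. Introduction

Manifolds and actions are smooth, and cohomology has coefficients in $\mathbb F_2$. Put $G=(\mathbb Z_2)^k$, $q=2^k$ and $V=\operatorname{Hom}(G,\mathbb Z_2)=H^1(BG)$. We identify $\alpha\in V$ with the corresponding one-dimensional real representation. Let $K$ be the fraction field of $H^*(BG)=\operatorname{Sym}V$.

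Let $G$ act on a closed $n$-manifold $M$ with fixed set $F$. Along a component $C$ of $F$,
$$TM|_C=\bigoplus_{\alpha\in V}E_\alpha\otimes\alpha,\qquad E_0=TC.$$
The *type* of $C$ is $r=(r_\alpha)_{\alpha\ne0}$, where $r_\alpha=\operatorname{rank}E_\alpha$. Put $e_C=e_r=\prod_{\alpha\neq0}\alpha^{r_\alpha}$. Let $F_r$ be the union of the components of type $r$. It has dimension $n-\sum r_\alpha$.

Following Lü [L1, L2], the $p$-dimensional part $F^p$ has the *linear independence property* if the elements $1/e_r\in K$, for the distinct types occurring in $F^p$, are linearly independent over $\mathbb F_2$. For $p=0$, one first cancels pairs of points of the same type.

### Previous results

For $k=1$, a nonbounding action satisfies $n\le\frac52\dim F$ by Boardman's theorem [Bo]; see also [KS1]. Lü improved this to $n\le2\dim F$ when $w(F)=1$; see [L2, §1].

For $k\ge2$, no bound in terms of $\dim F$ alone exists, because all powers of $\mathbb{RP}^2$ admit actions with finite fixed sets. Kosniowski and Stong [KS2] proved that $s_{(i_1,\dots,i_m)}[M]\neq0$ implies $\dim F\ge\sum_j\lfloor i_j/q\rfloor$. For algebraic actions of diagonalizable groups, Haution [H1, H2] recently determined the restrictions on the fixed locus dimension that come from Chern numbers. These bounds depend only on the nonequivariant class of $M$.

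Lü introduced linear independence to obtain Boardman-type theorems for equivariant bordism; see [L1]. As I recall it, his bound under this condition alone has the constant $2^{k+1}-1$. I have not checked that original statement, and it is not used here. The main theorem of [L2] is the following assertion.

> **(L)** If $w(F)=1$, every $F^p$ has the linear independence property, and $n>2^k\dim F$, then the action bounds equivariantly.

I know of no earlier correction of (L).

### New results

**Theorem A.** *Let $k\ge2$. If every $F^p$ has the linear independence property and*
$$\dim M>(2^{k+1}-2)\dim F,$$
*then the action bounds equivariantly. No hypothesis on $w(F)$ is needed.*

**Theorem B.** *Let $k\ge2$. In each of the following cases there is a nonbounding $G$-action on a closed $n$-manifold such that $\dim F=d$, $w(F)=1$, and every $F^p$ has the linear independence property:*

1. *$d\ge1$ is arbitrary and $n=5\cdot2^{k-2}d$;*
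2. *$d=2^s$ with $s\geq0$, and $n=(2^{k+1}-2)d$.*

Thus (L) fails for every $k\ge2$ and every positive value of $\dim F$. For $k\geq 2$, the best constant is exactly $2^{k+1}-2$, with or without the hypothesis $w(F)=1$.

Theorem A is a special case of an inequality with no hypothesis on the fixed set. To state it, take variables $x_\alpha$ ($\alpha\ne0$) and $t_{\alpha,j}$ ($\alpha\in V$, $j\ge1$). Let $\rho_{\alpha,i}$ be the formal Stiefel–Whitney roots of $E_\alpha$, and put
$$\chi(C)=\Big\langle\prod_{\alpha\in V}\prod_i\Big(1+\sum_{j\ge1}t_{\alpha,j}\rho_{\alpha,i}^j\Big),[C]\Big\rangle\in\mathbb F_2[t].$$
This polynomial records all characteristic numbers of $C$ with its bundles. Define
$$\Phi_p(M)=\sum_{\dim F_r=p}\chi(F_r)\,x^r,\qquad \Phi(M)=\sum_p\Phi_p(M).$$
The action bounds equivariantly if and only if $\Phi(M)=0$ (see §2). For a nonbounding action, define two equivariant bordism invariants:

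- $d(M)$ is the largest $p$ with $\Phi_p(M)\ne0$. In particular, $d(M)\le\dim F$.
- $\mu(M)$ is the order of vanishing of $\Phi_{d(M)}(M)$ at the point $\xi$ given by $x_\alpha=1/\alpha$. Here $\Phi_{d(M)}(M)$ is viewed as a polynomial in $x$ over $K[t]$.

In particular,
$$\mu(M)=0\iff\sum_{\dim F_r=d(M)}\frac{\chi(F_r)}{e_r}\ne0.\tag{1}$$

**Theorem C.** *Let $k\ge2$. Every nonbounding $G$-action satisfies*
$$\dim M\le(2^{k+1}-2)\,d(M)+(2^k-2)\,\mu(M).$$
*Equality is attained for every prescribed pair $d(M),\mu(M)\ge0$. If equality holds, then $M$ does not bound even after the action is forgotten.*

*Proof of Theorem A from Theorem C.* Suppose the action does not bound. The polynomials $\chi(F_r)$ in (1) have coefficients in $\mathbb F_2$ and are not all zero. Linear independence in the single dimension $d(M)$ therefore gives $\mu(M)=0$. Hence $\dim M\le(2^{k+1}-2)\dim F$. ∎

We prove Theorem C in §3 and Theorem B in §§4–5. The proof of Theorem B does not depend on §3.

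## 2. Fixed data

A *datum* is a closed manifold $C$ with real vector bundles $E_\alpha$, $\alpha\neq0$. We set $E_0=TC$ and define $\chi(C)$ as above. If $t_{\alpha,j}$ has weight $j$, then $\chi(C)$ is homogeneous of weight $\dim C$. Both $\chi$ and $\Phi$ are additive under disjoint unions and multiplicative under products.

We use three standard results.

**(F1)** (Thom [T], Conner–Floyd [CF].) A datum of constant dimension and ranks bounds if and only if $\chi=0$. The bordism ring $\mathfrak N_*(BO^{q-1})$ of stable data is a polynomial algebra over $\mathbb F_2$ on the following classes:

- manifolds $Z_j$ with $s_j[Z_j]=1$ and trivial bundles, for $j\ge2$ not of the form $2^i-1$;
- $P_{\alpha,j}=\mathbb{RP}^j$, for $\alpha\ne0$ and $j\ge1$, with $E_\alpha$ the tautological line bundle $\gamma$ and $E_\beta$ trivial for $\beta\neq0,\alpha$.

**(F2)** (Stong [S].) An action bounds equivariantly if and only if every datum $F_r$ bounds.

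**(F3)** (Kosniowski–Stong [KS2].) Let $f\in K[T_1,\dots,T_n]$ be symmetric of degree at most $n$, with degree-$n$ part $f^{(n)}$. Then
$$\sum_r\Big\langle\frac{f\big((\alpha+\rho_{\alpha,i})_{\alpha\in V,\,i}\big)}{\prod_{\alpha\ne0}\prod_i(\alpha+\rho_{\alpha,i})},[F_r]\Big\rangle=\langle f^{(n)}(TM),[M]\rangle .$$
On the right, $f^{(n)}$ is evaluated on the ordinary Stiefel–Whitney roots of $TM$.

The next lemma is also standard.

**Lemma 1.** *Suppose a finite union of data $F'$ satisfies $\dim F'_r+\sum r_\alpha=n$ and $\chi(F'_r)=\chi(F_r)$ for all $r$. Then $M$ is equivariantly bordant to an action with fixed data exactly $F'$.*

*Proof.* By (F1), there is a bordism of data from $F$ to $F'$. Let $\nu$, $\nu'$ and $\eta$ be the $G$-bundles $\bigoplus_{\alpha\ne0}E_\alpha\otimes\alpha$ over $F$, $F'$ and the bordism. Form
$$\big(M\setminus\operatorname{int}D(\nu)\big)\cup S(\eta)\cup D(\nu').$$
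The first two pieces have no fixed points, so the fixed data are $F'$. Now apply (F2). ∎

**Projective spaces.** Write $t_\alpha=t_{\alpha,1}$. A point has $\chi=1$, and a circle $C$ has $\chi=\sum_{\alpha\ne0}\langle w_1(E_\alpha),[C]\rangle t_\alpha$.

Suppose a representation $W$ contains $\alpha$ with multiplicity $m_\alpha$. The fixed components of $\mathbb P(W)$ are the spaces $\mathbb{RP}^{m_\alpha-1}$ with $m_\alpha>0$. On the component indexed by $\alpha$, we have $E_\beta=m_{\alpha+\beta}\gamma$ for $\beta\neq0$.

Let $W_0=\bigoplus_{\alpha\ne0}\alpha$ and $\pi=\prod_{\alpha\ne0}x_\alpha$. The actions
$$X=\mathbb P(W_0)=\mathbb{RP}^{q-2},\qquad Y=\mathbb P(\mathbb R\oplus W_0\oplus W_0)=\mathbb{RP}^{2q-2}$$
then have
$$\Phi(X)=\pi\sum_{\alpha\ne0}x_\alpha^{-1},\qquad \Phi(Y)=\pi^2\Big(1+\sum_{\alpha\ne0}t_\alpha x_\alpha^{-1}\Big).\tag{2}$$

## 3. Proof of Theorem C

Fix a nonbounding action with $k\ge2$. Write $d=d(M)$, $\mu=\mu(M)$ and $\Delta=\prod_{\alpha\ne0}\alpha$. Introduce variables $\zeta_{j,s}$ as the coefficients of the polynomials
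$$f_0(T)=\sum_{s=1}^{q-2}\zeta_{0,s}T^s,\qquad f_1(T)=\sum_{s=0}^{q-2}\zeta_{1,s}T^s,\qquad f_j(T)=\sum_{s=0}^{q-1}\zeta_{j,s}T^s\quad(j\ge2).$$
Give $\zeta_{j,s}$ *weight* $j$ and *cost* $qj+s$. Extend both additively to monomials.

Interpolating an arbitrary function on $V$ requires degree $q-1$. The sharp constants come from the fact that degree $q-2$ suffices for $f_0$ and $f_1$.

Let $\mathcal A\subset K[t]$ be the $K$-algebra spanned by the polynomials $\chi(C)$ of all data. Define a $K$-algebra homomorphism
$$\theta:K[t]\to K[\zeta_{j,s}:j\ge1],\qquad \theta(t_{\alpha,j})=f_j(\alpha).$$

**Lemma 2.** *The restriction of $\theta$ to $\mathcal A$ is injective.*

*Proof.* By (F1), $\mathcal A$ is generated by the polynomials $\chi(Z_j)$ and $\chi(P_{\alpha,j})$. They have no constant terms. Their linear parts are, respectively,
$$t_{0,j}\qquad\text{and}\qquad t_{\alpha,j}+(j+1)t_{0,j}.$$
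These linear forms are linearly independent. None involves $t_{0,1}$, since there is no $Z_1$ and $j+1$ is even for $j=1$.

The map $\theta$ sends the variables other than $t_{0,1}$ to linearly independent linear forms. This follows from the Vandermonde determinant on $V\setminus\{0\}$ for $j=1$, and on $V$ for $j\ge2$.

The images of the generators therefore have no constant terms and have linearly independent linear parts. They are algebraically independent, because the lowest-degree part of a relation would be a relation among those linear parts. This proves injectivity. ∎

Let $\Psi\in K[\zeta]$ be obtained from $\Phi_d(M)$ by substituting
$$t_{\alpha,j}\mapsto f_j(\alpha),\qquad x_\alpha\mapsto\frac{1+f_0(\alpha)}{\alpha}.$$
It is homogeneous of weight $d$.

**Lemma 3.** *Every monomial occurring in $\Psi$ has cost at least $n$. If it has cost exactly $n$, its coefficient is $\Delta^{-d}$ times an ordinary mod $2$ characteristic number of $M$.*

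*Proof.* Put $Q(T)=\Delta^{-1}\prod_{\alpha\in V}(T+\alpha)$. For every $\alpha\in V$,
$$Q(\alpha+T)=Q(T)=T+O(T^2).\tag{3}$$
Test classes built from such products appear in [KS2, L2, H1]. Let $f$ be the weight-$d$ part of
$$\prod_{i=1}^n\Big[\big(1+f_0(T_i)\big)\Big(1+\sum_{j\ge1}f_j(T_i)Q(T_i)^j\Big)\Big].$$
The coefficient in $f$ of a $\zeta$-monomial of cost $m$ is a symmetric polynomial in the $T_i$ of degree at most $m$. Its degree-$m$ part is $\Delta^{-d}$ times a polynomial over $\mathbb F_2$.

We evaluate the fixed-point sum in (F3) for $f$. If $\dim F_r>d$, all characteristic numbers of the datum $F_r$ vanish, so it contributes zero.

By (3), after the substitution $T_i=\alpha+\rho$, every term of $f$ has degree at least $d$ in the roots $\rho$. Hence $F_r$ also contributes zero if $\dim F_r<d$.

Since $f_0(0)=0$, the part of degree exactly $d$ in the roots is
$$\prod_{\alpha\ne0}(1+f_0(\alpha))^{r_\alpha}\cdot\Big[\prod_{\alpha\in V}\prod_i\Big(1+\sum_{j\geq1} f_j(\alpha)\rho_{\alpha,i}^j\Big)\Big]_{\deg d}.$$
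If $\dim F_r=d$, only the constant term $e_r$ of the denominator matters. The contribution is then
$$\theta(\chi(F_r))\prod_{\alpha\ne0}\Big(\frac{1+f_0(\alpha)}\alpha\Big)^{r_\alpha}.$$
The fixed-point sum is therefore $\Psi$. Both assertions follow by applying (F3) to the coefficient of each monomial of cost at most $n$. ∎

**Lemma 4.** *Some monomial occurring in $\Psi$ has total degree exactly $\mu$ in the variables $\zeta_{0,s}$.*

*Proof.* The polynomial $\Phi_d(M)\in\mathcal A[x]$ is homogeneous of degree $n-d$ in $x$. By the Vandermonde determinant, the substitution
$$x_\alpha=\frac{\tau+f_0(\alpha)}{\alpha}$$
is an invertible linear change to the variables $\tau,\zeta_{0,1},\dots,\zeta_{0,q-2}$. In these variables, $\xi=(1,0,\dots,0)$. Write
$$\Phi_d(M)=\sum_m \tau^{n-d-m}\,\Omega_m,$$
where $\Omega_m$ is a form of degree $m$ in the $\zeta_{0,s}$ with coefficients in $\mathcal A$. The order of vanishing $\mu$ is the least $m$ with $\Omega_m\ne0$.

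Now $\Psi=\sum_m\theta(\Omega_m)$, with $\theta$ applied to coefficients. By Lemma 2, $\theta(\Omega_\mu)\ne0$. ∎

**The inequality.** Take a monomial supplied by Lemma 4. Its factors have the following costs:

- Each of its $\mu$ factors of weight $0$ costs at most $q-2$.
- A factor of weight $1$ costs at most $2q-2$.
- A factor of weight $j\ge2$ costs at most $qj+q-1$. This is strictly less than $(2q-2)j$, because $q\ge4$.

The weights sum to $d$. Lemma 3 now gives
$$n\le\text{cost}\le(2q-2)d+(q-2)\mu .$$
If $n$ equals the right side, the monomial has cost $n$. By Lemma 3, $M$ then has a nonzero ordinary characteristic number.

**Sharpness.** Both $d(\cdot)$ and $\mu(\cdot)$ are additive under products, since $K[t][x]$ is a domain. By (2), $d(Y)=1$ and
$$\Phi_1(Y)(\xi)=\Delta^{-2}\sum_{\alpha\ne0}\alpha t_\alpha\ne0,\tag{4}$$
so $\mu(Y)=0$.

Also $d(X)=0$. The function $\sum x_\alpha^{-1}$ takes the value $\sum\alpha=0$ at $\xi$, and its first partial derivatives there are nonzero. Thus $\mu(X)=1$.

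For any $d,\mu\geq0$, the action $Y^d\times X^\mu$ has invariants $(d,\mu)$ and dimension $(2q-2)d+(q-2)\mu$. This proves Theorem C. ∎

The proof also constrains the top fixed data in the extremal case of Theorem A.

**Proposition 5.** *Suppose $k\geq2$, $\mu(M)=0$ and $n=(2q-2)d$, where $d=d(M)$. Then*
$$\sum_{\dim F_r=d}\frac{\chi(F_r)}{e_r}=\Delta^{-2d}\Big(\sum_{\alpha\ne0}\alpha t_\alpha\Big)^d .$$
*Consequently, $F^d$ has at least $k^{\ell}$ distinct types, where $\ell$ is the number of ones in the binary expansion of $d$.*

*Proof.* The left side is $\Omega_0$. The only monomial of weight $d$ and cost at least $n$ that involves no $\zeta_{0,s}$ is $\zeta_{1,q-2}^d$. Lemmas 2 and 3 give $\theta(\Omega_0)=\Delta^{-d}\zeta_{1,q-2}^d$. The same holds for $Y^d$, so the formula follows from Lemma 2 and (4).

Now set $t_\alpha=0$ except on a basis $a_1,\dots,a_k$ of $V$. The polynomial $(\sum a_it_{a_i})^d$ has $k^\ell$ terms, and their coefficients are distinct monomials in the $a_i$. All these coefficients lie in the $\mathbb F_2$-span of the elements $\Delta^{2d}/e_r$. ∎

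## 4. Counterexamples to (L)

Let $k=2$ and $V=\{0,a,b,c\}$, so that $a+b+c=0$. Write $x,y,z$ for $x_a,x_b,x_c$. We denote projectivized representations by listing their characters.

Consider the Milnor hypersurface
$$H=\{([u],[v])\in\mathbb{RP}^2\times\mathbb{RP}^4:\ u_0v_0+u_1v_1+u_2v_2=0\}.$$
Let $G$ act on the $u$-coordinates by $(a,b,c)$ and on the $v$-coordinates by $(a,b,c,a,0)$. The equation is invariant. Linear actions on Milnor manifolds are a familiar source of examples; see [BMS].

The projection $H\to\mathbb{RP}^2$ is an equivariant fibre bundle, and the base has three fixed points. The description of projective spaces in §2 gives the following table.

| Base point | Tangent type in the base | Fibre | $\Phi$ of the fibre |
|---|---|---|---|
| $[1:0:0]$ | $yz$ | $\mathbb P(0,a,b,c)$ | $4xyz=0$ |
| $[0:1:0]$ | $xz$ | $\mathbb P(0,a,a,c)$ | $xy(t_a+t_b)+x^2z+y^2z$ |
| $[0:0:1]$ | $xy$ | $\mathbb P(0,a,a,b)$ | $xz(t_a+t_c)+x^2y+yz^2$ |

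Thus the fixed set consists of two circles of type $x^2yz$, six points of type $xy^2z^2$, and one point of each of the types $x^3y^2$ and $x^3z^2$. Summing,
$$\Phi(H)=x^2yz(t_b+t_c)+x^3y^2+x^3z^2\ne0.\tag{5}$$

We have $w(F)=1$. There is one type in dimension $1$, and two types remain in dimension $0$ after cancellation. Both parts therefore have the linear independence property. But $\dim H=5>4\dim F$, which contradicts (L).

**Proof of Theorem B(1).** By (5) and Lemma 1, we may replace $H$ by an action fixing one circle and two points. The $p$-dimensional fixed components of $H^d$ are then tori of types
$$x^{3d-p}y^iz^{2d-i}.$$
Components of the same type have isomorphic data, so Lemma 1 lets us cancel them in pairs. The unique $d$-dimensional component remains.

For fixed $p$, the elements $a^{p-3d}b^{-i}c^{i-2d}$ are linearly independent, because $b$ and $c$ are algebraically independent. Also $\Phi(H^d)=\Phi(H)^d\ne0$. This settles $k=2$.

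To increase the rank, use the doubling construction of [L2, Example 1 and Lemma 4.1]. Given a $G$-manifold $M^n$, let $G$ act diagonally on $M\times M$, and let a new factor $\mathbb Z_2$ interchange the coordinates. Let $\lambda$ be the projection character of the new factor. The fixed set is the diagonal copy of $F$. The inverse Euler class of a component $C$ becomes $g_C(\lambda)$, where
$$g_C(T)=\frac1{e_C\,T^{\dim C}\prod_{\alpha\ne0}(T+\alpha)^{r_\alpha}}.\tag{6}$$
Its expansion at infinity begins with $e_C^{-1}T^{-n}$, so linear independence is preserved. The isolated fixed points still have distinct types, and there is at least one, so the action does not bound. Doubling $k-2$ times completes the proof. ∎

**Where the proof of (L) fails.** The test polynomials in [L2, §3] are symmetric functions of the quantities $\prod_\alpha(T_i+\alpha)$. By (3), they cannot distinguish the roots of different eigenbundles. They detect the numbers of the total normal bundle, whereas (F2) requires the mixed numbers of the separate $E_\alpha$. On the circle in (5), both $E_b$ and $E_c$ are Möbius bundles, but their sum is trivial.

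## 5. Extremal actions with linear independence

The action $Y$ attains equality in Theorem C, but its fixed circles violate linear independence, since $\sum_{\alpha\neq0}\alpha/\Delta^2=0$. Theorem B(2) needs a different construction.

For a fixed component $C$, put $\omega_C=\sum r_\alpha\alpha\in V$. Call an action *good* if it satisfies both of the following conditions.

**(I)** For each $p$, the elements $1/e_C$, indexed by the $p$-dimensional fixed components, are linearly independent over $\mathbb F_2$.

**(II)** There are distinct nonzero $u_1,u_2\in V$ such that, for each $p$, the vectors
$$\frac{u_i}{e_C}(1,\omega_C)\in K^2\qquad(i=1,2;\ \dim C=p)$$
are linearly independent over $\mathbb F_2$.

Condition (I) implies the linear independence property, and it forces distinct components to have distinct types. Condition (II) is needed for the induction on $k$.

**Lemma 6.** *There is a good $(\mathbb Z_2)^2$-action on a closed $6$-manifold $M_2$ fixing two circles and four points.*

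*Proof.* We use the notation of §4. By (2),
$$\Phi(X)=xy+yz+zx,\qquad \Phi(Y)=xy^2z^2t_a+x^2yz^2t_b+x^2y^2zt_c+x^2y^2z^2.$$
Let $U=\mathbb P(0,0,a,b,c)$. Let $D=\mathbb P(0,0,b)\times\mathbb P(0,0,b)$, where $g\in G$ acts diagonally and then interchanges the factors if $a(g)\ne0$. The fixed set of $D$ is the diagonal copy of a circle and a point, and
$$\Phi(U)=xyz(t_a+t_b+t_c+x+y+z),\qquad \Phi(D)=xyz(t_b+t_c)+y^2z^2.$$
Hence
$$\Phi(U\sqcup D\sqcup X^2)=xyz(t_a+x+y+z)+x^2(y^2+z^2).$$
Multiplying out, the $6$-manifold $Y\sqcup\big(X\times(U\sqcup D\sqcup X^2)\big)$ has
$$\Phi=x^2yz^2(t_a+t_b)+x^2y^2z(t_a+t_c)+xy^2z^3+x^3z^3+xy^3z^2+x^3y^3.$$
Lemma 1 gives an action $M_2$ with exactly these two circles and four points. With $\Delta=abc$, their invariants are as follows.

| Component | Type | $1/e_C$ | $\omega_C$ |
|---|---|---|---|
| circle | $x^2yz^2$ | $b/\Delta^2$ | $b$ |
| circle | $x^2y^2z$ | $c/\Delta^2$ | $c$ |
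| point | $xy^2z^3$ | $a^2b/\Delta^3$ | $b$ |
| point | $x^3z^3$ | $b^3/\Delta^3$ | $b$ |
| point | $xy^3z^2$ | $a^2c/\Delta^3$ | $c$ |
| point | $x^3y^3$ | $c^3/\Delta^3$ | $c$ |

Condition (I) is clear for the circles. For the points it follows from $a^2b=b^3+bc^2$ and $a^2c=b^2c+c^3$.

For (II), take $(u_1,u_2)=(b,c)$. The vectors $(1,b)$ and $(1,c)$ are independent over $K$, so any relation splits according to the value of $\omega_C$. For the circles, the claim follows from the independence of $b$ and $c$.

For either pair of points, a relation reduces to $b\ell^2+c\ell'^2=0$. Here $\ell,\ell'\in V$ have the coefficients of the relation as their coordinates in the basis $a,b$ or $a,c$. Since $b/c$ is not a square in $K$, we get $\ell=\ell'=0$. ∎

The inductive step uses the classical quadratic construction on a manifold, used for instance by Brown [Br] to produce bordism generators.

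**Lemma 7.** *Let $M^n$ be a good $G$-manifold with $n\equiv2\pmod4$. Then there is a good $(G\times\mathbb Z_2)$-manifold $M'$ of dimension $2n+2$ whose fixed set consists of three copies of $F$.*

*Proof.* Take $u_1,u_2$ from (II) and put $u_3=u_1+u_2$. Then
$$\sum u_i=\sum u_i^2=0,\qquad\sum u_i^3=u_1u_2u_3\ne0.\tag{7}$$
Let $\lambda$ be the projection character of the new factor $\mathbb Z_2$. Let $S^2$ be the unit sphere of the representation with characters $\lambda+u_1$, $\lambda+u_2$, $\lambda+u_3$. Define
$$M'=(S^2\times M\times M)\big/\big((s,m,m')\sim(-s,m',m)\big).$$
The group $G\times\mathbb Z_2$ acts linearly on $S^2$, and diagonally through $G$ on $M\times M$. This action descends to $M'$.

*Fixed data.* The manifold $M'$ fibres equivariantly over $\mathbb{RP}^2$, which has three fixed points. At the $i$-th point, the tangent characters of the base are the two $u_j$ with $j\ne i$.

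On the fibre over that point, a group element acts diagonally, and then interchanges the factors exactly when $\lambda+u_i$ is nonzero on it. In particular, the new generator acts by interchange alone. The fixed set in this fibre is thus the diagonal copy of $F$. At $(m,m)$, the tangent representation of the fibre is
$$T_mM\oplus\big(T_mM\otimes(\lambda+u_i)\big).$$
Write $(i,C)$ for the copy of $C$ in this fibre. With $g_C$ as in (6), and using that $n$ is even,
$$\frac1{e_{(i,C)}}=\frac{u_i\,g_C(\lambda+u_i)}{u_1u_2u_3},\qquad\omega_{(i,C)}=u_i.\tag{8}$$

*Expansions.* Fix $p$, and let $L\subset K(T)$ be the $\mathbb F_2$-span of the $g_C$ with $\dim C=p$. Expand each $h\in L$ at infinity:
$$h(T)=A_0(h)T^{-n}+A_1(h)T^{-n-1}+A_2(h)T^{-n-2}+\cdots.$$
We have $A_0(g_C)=1/e_C$ and $A_1(g_C)=\omega_C/e_C$. By (I), the $g_C$ form a basis of $L$, and $A_0$ is injective on $L$. By (II), for $h,h'\in L$,
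$$u_1A_m(h)+u_2A_m(h')=0\ \text{ for }m=0,1\quad\Longrightarrow\quad h=h'=0.\tag{9}$$

Since $n\equiv2\pmod4$, both $n+1$ and $\binom{n+1}2$ are odd. Writing $A_m=A_m(h)$, we obtain
$$h(\lambda+u)=A_0\lambda^{-n}+A_1\lambda^{-n-1}+(A_2+uA_1+u^2A_0)\lambda^{-n-2}+\cdots.\tag{10}$$
Together with (7), this gives
$$\sum_iu_ih(\lambda+u_i)=u_1u_2u_3A_0(h)\lambda^{-n-2}+O(\lambda^{-n-3}).\tag{11}$$
In particular, the left side of (11) vanishes only if $h=0$.

*Condition (I) for $M'$.* By (8), a relation has the form
$$\sum_iu_ih_i(\lambda+u_i)=0,\qquad h_i\in L.$$
By (10), the coefficients of $\lambda^{-n}$ and $\lambda^{-n-1}$ give
$$u_1A_m(h_1+h_3)+u_2A_m(h_2+h_3)=0\qquad(m=0,1).$$
By (9), $h_1=h_2=h_3$. By (11), all three vanish.

*Condition (II) for $M'$.* We use the pair of characters $(\lambda,u_1)$. By (8), a relation has the form
$$\sum_i(u_i,u_i^2)R_i=0,\qquad R_i=\lambda h_i(\lambda+u_i)+u_1h_i'(\lambda+u_i),\qquad h_i,h_i'\in L.$$
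The three vectors $(u_i,u_i^2)$ sum to zero, and the first two are independent over $K(\lambda)$. Hence $R_1=R_2=R_3$. By (10),
$$R_i=A_0(h_i)\lambda^{1-n}+\big(A_1(h_i)+u_1A_0(h_i')\big)\lambda^{-n}+\cdots.$$
The first coefficient shows that all $h_i$ equal one element $h$. The second then shows that all $h_i'$ equal one element $h'$. The first coordinate of the relation becomes
$$\lambda\sum_iu_ih(\lambda+u_i)+u_1\sum_iu_ih'(\lambda+u_i)=0.$$
By (11), the coefficient of $\lambda^{-n-1}$ gives $h=0$. Applying (11) again gives $h'=0$. ∎

**Proof of Theorem B(2).** Start with $M_2$ and apply Lemma 7 repeatedly. The map $n\mapsto2n+2$ preserves the congruence $n\equiv2\pmod4$. For every $k\geq2$, we obtain a good $(\mathbb Z_2)^k$-manifold $M_k$ of dimension $2^{k+1}-2$. It fixes $2\cdot3^{k-2}$ circles and $4\cdot3^{k-2}$ points. The points have distinct types, so $\Phi(M_k)\ne0$.

Let $d=2^s$. In characteristic $2$,
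$$\Phi(M_k^d)=\sum_C\big(\chi(C)x^{r(C)}\big)^d\ne0,$$
where $C$ runs over the fixed components of $M_k$ and $r(C)$ is the type of $C$. By Lemma 1, $M_k^d$ is equivariantly bordant to an action whose fixed components are exactly the powers $C^d$.

These components are $d$-dimensional tori and points, so $w(F)=1$ and $\dim F=d$. Their inverse Euler classes are $e_C^{-d}$. They are linearly independent in each dimension, because the Frobenius map is additive and injective. The action does not bound and has dimension $(2^{k+1}-2)d$. ∎

**Remark.** Theorem C is attained for every $(d,\mu)$, and the constant in Theorem A is optimal for every $k\geq2$. When $d=\dim F$ is not a power of $2$, we do not determine the exact largest dimension of a nonbounding action with linear independence in *all* dimensions. By Theorems A and B, it lies between $5\cdot2^{k-2}d$ and $(2^{k+1}-2)d$.
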